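\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ba}{{\bf a}}
\newcommand{\be}{{\bf e}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Linear precision from a monomial identity]{Linear precision for toric patches\\ from a monomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short, self-contained proof of the theorem of Garcia-Puente and Sottile that a
 toric patch has rational linear precision exactly when the logarithmic toric differential
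 of its Laurent polynomial is birational.
 The proof uses one monomial identity twice.
 With non-negative exponents it yields the injectivity of the tautological projection,
 boundary included, and with integer exponents it inverts the differential.
 Neither the complex toric variety nor the faces of the polytope are needed.
\end{abstract}

\maketitle

\section*{Introduction}

Toric patches, due to Krasauskas~\cite{Kr}, extend the B\'ezier patches of geometric
modeling to domains that are arbitrary lattice polytopes.
Each has a preferred parametrization, the one that reproduces affine functions.
When the blending functions of this parametrization are rational, the patch is said to have
rational linear precision.

The lattice points and weights of a toric patch are the exponents and coefficients of a
Laurent polynomial $f$.
For a primitive set of exponents, Garcia-Puente and Sottile~\cite[Theorem~3.9]{GS} proved
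that rational linear precision is equivalent to the birationality of
\[
   \psi\ :=\ \frac{1}{f}\Bigl(x_1\frac{\partial f}{\partial x_1},\,\dotsc,\,
     x_d\frac{\partial f}{\partial x_d}\Bigr)\ \colon\ \C^d\ \dashrightarrow\ \C^d\,.
\]
Their criterion underlies the classification of toric surface patches with this
property~\cite{BRS}, and Clarke and Cox~\cite[\S 8]{CC} revisit it in connection with
maximum likelihood degree.

The last step of the proof in~\cite{GS} is a brief computation, but it rests on three other
results.
The first is a criterion for general patches, in terms of a linear projection of the
Zariski closure of the patch~\cite[Theorem~2.9]{GS}.
The second is that a toric variety is birationally parametrized by its monomials.
The third, needed to return from a birational map to a patch on the closed polytope, is
that the algebraic moment map is a homeomorphism~\cite[\S 4.2]{Fu}.
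Statisticians call this Birch's Theorem~\cite{Bi}.
A recent short proof of it~\cite[Proposition~1.2]{Bih} uses a Hessian computation in the
interior, an analysis of limits at each face, and induction on the dimension of the faces.

We prove the criterion (Theorem~\ref{T:main}) and its homogeneous form
(Corollary~\ref{C:homog}) without assuming any of the three.
The main tool is the formula~\eqref{Eq:monomial} for a monomial in the normalized terms of
$f$.
Taking two points of the patch as its \emph{exponents} gives injectivity on the whole
closed patch at once.
Taking integer exponents recovers the variables $x_i$ from the blending functions, which
reduces the criterion to a substitution in the field $\C(x_1,\dotsc,x_d)$.

The ingredients have precedents, and what we offer is a shorter route through them.
The factorization~\eqref{Eq:psi} of $\psi$ is the computation in~\cite{GS}, and the
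description of the preferred blending functions as an inverse map is due to
Sottile~\cite{So}.
The minimization in Proposition~\ref{P:homeo} is classical and also appears in~\cite{Bih}.
The equations~\eqref{Eq:binomial} are the easy half of the implicit description of an
exponential family in~\cite{GMS,RKA}, and the inequality~\eqref{Eq:swap} expresses the
positivity of Jeffreys' divergence~\cite{Je}.
Our way of combining the two is a multiplicative version of the relative entropy proof of
uniqueness in~\cite{DDL}; in this version no quantity becomes infinite on the boundary.

In Section~\ref{S:def} we recall the definitions.
In Section~\ref{S:proj} we invert the tautological projection, and in
Section~\ref{S:rat} we decide when the inverse is rational and give two examples.

\section{Linear precision for toric patches}\label{S:def}

Let $\calA\subset\Z^d$ be finite and \emph{primitive}, meaning that the differences of its
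elements generate $\Z^d$.
Its convex hull $\Delta$ then has dimension $d$.
For $c\in\R^\calA$, write
\[
   |c|\ :=\ \sum_{\ba\in\calA}c_\ba
   \qquad\mbox{and}\qquad
   \pi(c)\ :=\ \sum_{\ba\in\calA}c_\ba\,\ba\,.
\]
The \emph{tautological projection} $\pi$ sends the simplex
$S:=\{y\in\R^\calA_\geq\mid |y|=1\}$ onto $\Delta$.

After dividing its blending functions by their sum, we may view a \emph{patch} as a
continuous map $\beta\colon\Delta\to S$.
It has \emph{linear precision} if $\tau:=\pi\circ\beta$ is the identity, and it is
\emph{proper} if $\tau$ is a homeomorphism of $\Delta$.
Reparametrizing $\beta$ by a homeomorphism $\sigma$ of $\Delta$ replaces $\tau$ by
$\tau\circ\sigma$, so for a proper patch the reparametrization with linear precision is
$\beta\circ\tau^{-1}$.

\begin{definition}\label{D:RLP}
 A patch $\beta$ has \emph{rational linear precision} when it is proper and the coordinates
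 of $\beta\circ\tau^{-1}$ are rational functions.
\end{definition}

Here a continuous function $g\colon\Delta\to\R$ is \emph{rational} if $Qg=P$ on $\Delta$
for some polynomials $P$ and $Q\neq0$.
Allowing complex coefficients changes nothing, as we may take real or imaginary parts.

Fix weights $w\in\R_>^\calA$, and set
\[
   f\ :=\ \sum_{\ba\in\calA}w_\ba x^\ba\,,\qquad
   p_\ba\ :=\ \frac{w_\ba x^\ba}{f}\,,\qquad
   p\ :=\ (p_\ba\mid\ba\in\calA)\,.
\]
Since $x_i\frac{\partial}{\partial x_i}x^\ba=a_ix^\ba$, the map $\psi$ of the Introduction
is
\begin{equation}\label{Eq:psi}
   \psi\ =\ \pi\circ p\,.
\end{equation}

\begin{definition}\label{D:toric}
 Let $X\subset S$ be the closure of $p(\R^d_>)$.
 A \emph{toric patch of shape $(\calA,w)$} is a patch that maps $\Delta$ bijectively onto
 $X$.
\end{definition}

\begin{remark}
 Identifying $S$ with the non-negative part of $\R\P^\calA$ turns $X$ into the set
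 $X_{\calA,w}$ of~\cite{GS}.
 Injectivity of the patch is tacit in~\cite{GS} and explicit in~\cite{CGS}.
 Nothing is lost by requiring it: a patch that is not injective is not proper, so it fails
 to have rational linear precision whatever $\psi$ may be.
 Example~\ref{Ex:Kr} verifies it for Krasauskas's blending functions.
\end{remark}

\section{Inverting the tautological projection}\label{S:proj}

For vectors $y$ and $c$ with the same index set, let $y^c:=\prod_i y_i^{c_i}$, where
$0^0:=1$.
Quotients of vectors are taken coordinatewise.
As $p_\ba/w_\ba=x^\ba/f$, we have the monomial identity
\begin{equation}\label{Eq:monomial}
   \bigl(p(x)/w\bigr)^c\ =\ \frac{x^{\pi(c)}}{f(x)^{|c|}}
   \qquad\mbox{for }x\in\R^d_>\mbox{ and }c\in\R^\calA\,.
\end{equation}
We also need an inequality:
\begin{equation}\label{Eq:swap}
   y^z\,z^y\ <\ y^y\,z^z
   \qquad\mbox{for distinct non-negative vectors }y,z\,.
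\end{equation}
To see this, compare $s^tt^s$ with the positive number $s^st^t$, for $s,t\geq0$.
They agree if $s=t$.
Otherwise $s^tt^s$ is smaller, since it vanishes when $st=0$, while
$s^st^t/s^tt^s=(s/t)^{s-t}>1$ when $st>0$.
Now multiply over the coordinates.

\begin{proposition}\label{P:homeo}
 The map $\pi\colon X\to\Delta$ is a homeomorphism, and $\psi(\R^d_>)$ contains the
 interior of $\Delta$.
\end{proposition}

\begin{proof}
 Suppose that $y,z\in X$ and $\pi(y)=\pi(z)$.
 By~\eqref{Eq:monomial}, the equation
 \begin{equation}\label{Eq:binomial}
   (r/w)^y\ =\ (r/w)^z
 \end{equation}
 holds for all $r\in p(\R^d_>)$.
 Its exponents are fixed and non-negative, so both sides are continuous in $r\in S$, and it
 holds for all $r\in X$.
 Taking $r=y$ and $r=z$ gives $(y/w)^y(z/w)^z=(y/w)^z(z/w)^y$.
 The weights cancel, leaving $y^yz^z=y^zz^y$, and so $y=z$ by~\eqref{Eq:swap}.

 Next, let $u$ be the center of a ball of radius $\epsilon>0$ contained in $\Delta$.
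 Then $\max_\ba\langle\ba-u,t\rangle\geq\epsilon\|t\|$ for all $t\in\R^d$.
 Hence $\sum_\ba w_\ba e^{\langle\ba-u,t\rangle}$ tends to infinity with $\|t\|$, and it
 attains a minimum at some $t$.
 With $x:=(e^{t_1},\dotsc,e^{t_d})$, the vanishing of its gradient there says that
 $\sum_\ba w_\ba x^\ba(\ba-u)=0$, that is, $\psi(x)=u$.

 By~\eqref{Eq:psi}, the compact set $\pi(X)\subset\Delta$ contains the interior of
 $\Delta$, so it equals $\Delta$.
 Thus $\pi\colon X\to\Delta$ is a continuous bijection of compact metric spaces, and
 therefore a homeomorphism.
\end{proof}

Let $b\colon\Delta\to X$ be the inverse of this homeomorphism.
It is itself a toric patch, so toric patches of every shape exist.
By~\eqref{Eq:psi},
\begin{equation}\label{Eq:b}
   b(\psi(x))\ =\ p(x)\qquad\mbox{for }x\in\R^d_>\,.
\end{equation}

\section{Rational linear precision}\label{S:rat}

We come to the criterion of Garcia-Puente and Sottile.

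\begin{theorem}\label{T:main}
 Let $\calA\subset\Z^d$ be primitive and let $w\in\R^\calA_>$.
 For any toric patch $\beta$ of shape $(\calA,w)$, the following are equivalent.
 \begin{enumerate}
  \item The patch $\beta$ has rational linear precision.
  \item The map $\psi\colon\C^d\dashrightarrow\C^d$ is birational.
 \end{enumerate}
\end{theorem}

\begin{remark}
 Let $F:=x_0^nf(x_1/x_0,\dotsc,x_d/x_0)$ be a homogenization of $f$ of degree $n\neq0$, and
 let
 \[
    D_{\rm torus}F\ :=\ \Bigl[x_0\frac{\partial F}{\partial x_0}:\dotsb:
       x_d\frac{\partial F}{\partial x_d}\Bigr]\,.
 \]
 On the chart $x_0=1$, Euler's relation shows that this map is
 $[\,n-\sum_i\psi_i:\psi_1:\dotsb:\psi_d\,]$.
 It differs from $[1:\psi_1:\dotsb:\psi_d]$ by a linear automorphism of $\C\P^d$.
\end{remark}

The theorem therefore has the following homogeneous form~\cite[Corollary~3.13]{GS}.

\begin{corollary}\label{C:homog}
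 The conditions of Theorem~$\ref{T:main}$ hold exactly when
 $D_{\rm torus}F\colon\C\P^d\dashrightarrow\C\P^d$ is birational.
\end{corollary}

\begin{proof}[Proof of Theorem~$\ref{T:main}$]
 By Proposition~\ref{P:homeo}, $\tau=\pi\circ\beta$ is a continuous bijection of the
 compact set $\Delta$.
 Thus $\beta$ is proper and $\beta\circ\tau^{-1}=b$, so (1) says that every coordinate
 $b_\ba$ is rational.
 Let $K:=\C(\psi_1,\dotsc,\psi_d)\subset\C(x_1,\dotsc,x_d)$.
 In terms of function fields, (2) says that $K=\C(x_1,\dotsc,x_d)$.

 Let $P$ and $Q$ be polynomials.
 The set $\psi(\R^d_>)$ lies between $\Delta$ and its interior.
 Hence $Q\neq0$ if and only if $Q(\psi)\neq0$, and~\eqref{Eq:b} together with the
 continuity of $b$ gives
 \[
   Q\,b_\ba\ =\ P\quad\mbox{on }\Delta
   \qquad\Longleftrightarrow\qquad
   Q(\psi)\,p_\ba\ =\ P(\psi)\quad\mbox{on }\R^d_>\,.
 \]
 Rational functions that agree on $\R^d_>$ are equal.
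 So $b_\ba$ is rational if and only if $p_\ba\in K$.

 If (2) holds, then every $p_\ba$ lies in $K$, which gives (1).
 Conversely, suppose that every $p_\ba$ lies in $K$.
 Since $\calA$ is primitive, each standard basis vector $\be_i$ equals $\pi(c)$ for some
 $c\in\Z^\calA$ with $|c|=0$.
 Then~\eqref{Eq:monomial} reads $x_i=(p/w)^c$, so $x_i\in K$, which gives (2).
\end{proof}

We end with two examples concerning the conventions of Section~\ref{S:def}.
Neither is used in the proof.

\begin{example}
 Let $f=(1+x_1)(1+x_2)+x_3$, so that $\Delta$ is a pyramid over the unit square.
 The map $\psi$ is birational, because
 \[
   x_1=\frac{\psi_1}{1-\psi_1-\psi_3}\,,\qquad
   x_2=\frac{\psi_2}{1-\psi_2-\psi_3}\,,\qquad
   x_3=\frac{(1+x_1)(1+x_2)\,\psi_3}{1-\psi_3}\,.
 \]
 As in the proof, we find a blending function by writing $p_\ba$ in terms of $\psi$.
 For instance, $x_1x_2/f=\psi_1\psi_2/(1-\psi_3)$, and so
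 \[
   b_{(1,1,0)}(u)\ =\ \frac{u_1u_2}{1-u_3}\,.
 \]
 This extends continuously to $\Delta$, but its denominator vanishes at the apex.
 Thus Theorem~\ref{T:main} would fail if Definition~\ref{D:RLP} demanded denominators
 without zeroes on $\Delta$.
\end{example}

\begin{example}\label{Ex:Kr}
 Let $h=(h_1,\dotsc,h_N)$ be the affine functions, non-negative on $\Delta$, that define its
 facets.
 Krasauskas's blending functions are $w_\ba B_\ba$, where $B_\ba(u):=h(u)^{h(\ba)}$.
 The inequality~\eqref{Eq:swap} also shows that the resulting patch is injective.
 Indeed, $B(u)^y=h(u)^{h(\pi(y))}$ for $y\in S$.
 If $B(v)=\lambda B(u)$ with $u,v\in\Delta$ and $\lambda>0$, it follows that
 $h(v)^{h(q)}=\lambda\,h(u)^{h(q)}$ for every $q\in\Delta$.
 The cases $q=u$ and $q=v$ combine to give
 \[
    h(u)^{h(u)}\,h(v)^{h(v)}\ =\ h(u)^{h(v)}\,h(v)^{h(u)}\,.
 \]
 Hence $h(u)=h(v)$, and $u=v$ because the facet normals span $\R^d$.
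\end{example}

\end{document}
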